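\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Quiver moduli and sheaves on toric surfaces]
{Quiver moduli and sheaves on toric surfaces: pavings by tori and affine spaces}
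\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pavings of two classes of moduli spaces by products of tori and affine spaces.
The first class consists of the moduli of stable representations of an arbitrary quiver, for an arbitrary
coprime stability. This gives a weak form of Reineke's cell decomposition conjecture in full generality.
The second consists of the moduli of stable sheaves of coprime rank and degree on smooth projective toric
surfaces. Both results follow from a theorem on stable configurations of flags with prescribed relative
positions. As a consequence, all components of the strata of quiver moduli defined by the ranks of the arrows
are rational, and these strata have non-negative Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Let $Q$ be a finite quiver, possibly with loops and oriented cycles, and let $d$ be a dimension vector.
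Let $\theta$ be a linear form with $\theta(d)=0$ which is \emph{coprime}, i.e. $\theta(e)\ne0$ for all
dimension vectors $e\le d$ other than $0$ and $d$. The complex $\theta$-stable representations of dimension
vector $d$ are parametrized by a smooth variety $M^\theta_d(Q)$, which is projective if $Q$ is acyclic
(see \cite{Ki}). In many respects these varieties behave like Grassmannians: they are rational \cite{Sc}
and their numbers of points over finite fields are given by polynomials \cite{R1}.
Reineke conjectured that they admit decompositions into affine cells (see \cite{R3}).

Such decompositions are known in special cases, such as the non-commutative Hilbert schemes and their analogues
for arbitrary quivers (see \cite{R2}, \cite{ER}). The standard tool in general is the torus scaling the arrows
(see \cite{W}, \cite{BF}, \cite{KW}). Its fixed components are moduli spaces for covering quivers, and the
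reduction stops at quivers whose underlying graph is a tree, where the torus acts trivially. A typical
remaining case is a quotient of a product of three partial flag varieties.

The same obstacle appears for sheaves on a toric surface. In rank one the torus fixed points are isolated and
one gets the cell decomposition of Ellingsrud and Str\o mme \cite{ES}. In higher rank the fixed components are
moduli spaces of configurations of subspaces (see \cite{Kl}, \cite{Ko}), which can have large dimension.

In this paper we decompose these configuration spaces, at the price of allowing torus factors.
We call a variety $\bC^a\times(\bC^*)^b$ a \emph{mixed cell}. A \emph{mixed paving} of a variety $X$ is a chain
of closed subsets $\emptyset=X_0\subset\dots\subset X_n=X$ such that each $X_k\setminus X_{k-1}$ is isomorphic
to a mixed cell. Our first result is the following.

\begin{thm}\label{I1}
For all $Q$, $d$ and coprime $\theta$, the variety $M^\theta_d(Q)$ has a mixed paving. So does each of the
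subvarieties obtained by prescribing the ranks of all arrows.
\end{thm}

We stress that Reineke's conjecture asks for $b=0$ in all cells, and that we do not prove this.
Torus factors cannot be avoided in the second statement: the locus of thin representations of the Kronecker
quiver with both arrows non-zero is $\bC^*$. Our second result concerns sheaves.

\begin{thm}\label{I2}
Let $S$ be a smooth projective toric surface, for example $\bP^2$, and let $H$ be an ample divisor.
If $r\ge1$ and $\gcd(r,c_1\cdot H)=1$, then the moduli space $M_H(r,c_1,c_2)$ of stable torsion-free sheaves on
$S$ has a mixed paving. So does its torus fixed locus.
\end{thm}

In particular, all these varieties are finite disjoint unions of locally closed tori, i.e. over $\bC$ they are
torified in the sense of \cite{LL}. To our knowledge this was not known in general for either class.

Mixed pavings are familiar from the intersections of two Schubert cells (see \cite{D}, \cite{C}) and from
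Mellit's work on character varieties with a regular semisimple puncture \cite{M}, where complete flags are
available. Here we have to deal with a stability condition and with partial flags only. Our method is to move
the stability parameter in a direction in which the stable locus can only shrink. The points lost on a wall
may have many Jordan--H\"older factors, of non-primitive classes, and the moduli of these factors are not of the
type we started with. We therefore replace the Harder--Narasimhan filtration by an analogue of the filtration
which Simpson attaches to a flat connection \cite{Si}. The role of the connection is played by the inverses of
certain maps expressing that two subspaces are complementary. The associated graded object is again stable,
and this makes an induction possible.

The plan of the paper is as follows:\\
In Section \ref{Conf} we define the configuration spaces and state the general theorem.\\
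In Section \ref{Wall} we describe the locus which becomes unstable on a wall.\\
In Section \ref{Ind} we prove the general theorem.\\
In Section \ref{Mod} we deduce Theorems \ref{I1} and \ref{I2}.\\
In Appendix A we pave the intersection of two Schubert conditions.\\
In Appendix B we work out the case of four points on a line.

\section{Pavings and configurations of flags}\label{Conf}
In this section we collect some facts on mixed cells and introduce a class of varieties which is closed under
all the operations needed later. Varieties are complex and reduced, but may be reducible.

\subsection{Mixed cells.}
Every vector bundle on a mixed cell $C$ is trivial, by Swan's extension \cite{Sw} of the Quillen--Suslin
theorem to Laurent polynomial rings. Since $C$ is affine, it follows that a principal bundle on $C$ is trivial
whenever the structure group is an extension of a product of general linear groups by a unipotent group.
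The stabilizer of a pair of flags in a vector space is such a group.

Let $\bC^*$ act on a smooth quasi-projective variety. We use the theorem of Bia\l ynicki-Birula \cite{BB1}:
the set of points $z$ such that $\lim_{t\to0}tz$ lies in a given fixed component is a smooth locally closed
subvariety, and the limit map is equivariantly locally trivial, the fiber being the positive part of the
tangent space. In the projective case these attracting sets can be ordered so that all initial unions are
closed \cite{BB2}.

\begin{lem}\label{attr}
Let $C$ be a mixed cell, locally closed in the fixed locus, and let $Y_C$ be its attracting set. Then any
homogeneous functions on $Y_C$ lifting a basis of the conormal bundle of $C$ generate $\cO(Y_C)$ freely over
$\cO(C)$. In particular, $Y_C\simeq C\times\bC^n$.
\end{lem}
\begin{proof}
The variety $Y_C$ is affine and $\cO(Y_C)$ is a non-negatively graded domain with degree zero part $\cO(C)$.
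The graded pieces of the conormal bundle are free. The chosen functions generate by the graded Nakayama lemma,
and they are algebraically independent by comparison of dimensions.
\end{proof}

By a \emph{flag} in a vector space $V$ we mean a chain $\Phi=(0=\Phi^0\subset\dots\subset\Phi^p=V)$, repetitions
being allowed. A pair $\Phi^{a-1}\subset\Phi^a$ is called a \emph{layer}. A \emph{position} is a $GL(V)$-orbit
of pairs of flags. The next lemma is essentially due to Deodhar \cite{D} and Curtis \cite{C}. A proof is given in
Appendix A.

\begin{lem}\label{Deo}
Fix two flags $\Phi$, $\Phi'$. The variety of flags $\Psi$ such that $(\Phi,\Psi)$ and $(\Psi,\Phi')$ are in
prescribed positions has a mixed paving.
\end{lem}

\subsection{Patterns.}
Let $V=\bigoplus_{i\in I}V_i$ be a finite-dimensional graded vector space with all $V_i\ne0$. We call the
elements of $I$ vertices and put $G=\prod_iGL(V_i)$, $PG=G/\bC^*$.
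A \emph{tube} from a layer $N\subset D$ in $V_i$ to a layer $N'\subset D'$ in $V_j$ is an isomorphism
$D/N\to D'/N'$. The case $i=j$ is allowed. We identify a tube with the preimage
$\Gamma\subset D\oplus D'\subset V_i\oplus V_j$ of its graph, and call $\dim D/N$ its rank.

\begin{dfn}
A \emph{configuration} on $V$ consists of a non-empty cyclic sequence of flags
$(\Phi_{i,k})_{k\in\bZ/m_i}$ in each $V_i$, and of finitely many tubes between layers of these flags.
Its \emph{pattern} $\Pi$ records the positions of all consecutive pairs $(\Phi_{i,k},\Phi_{i,k+1})$ and
the list of pairs of layers joined by the tubes. We denote by $X_\Pi$ the $G$-variety of configurations with
pattern $\Pi$.
\end{dfn}

The members of the flags and the tubes are called the \emph{marked subspaces} and are denoted by $A_\al$.
All subspaces $W\subset V$ are assumed to be $I$-graded, and $A_\al\cap W$ means the intersection with $W_i$ or
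with $W_i\oplus W_j$. We say that $W$ is \emph{proper} if $W\ne0,V$.
A \emph{weight} $\om$ is a collection of real numbers $\theta_i$ and $w_\al\ge0$ such that the function
\[
\deg_\om W=\sum_i\theta_i\dim W_i+\sum_\al w_\al\dim(A_\al\cap W)
\]
vanishes on $V$. It is \emph{positive} if all $w_\al>0$. A configuration is \emph{stable} (resp. \emph{semistable})
if $\deg_\om W<0$ (resp. $\le0$) for all proper $W$. We denote the corresponding open subsets by
$X_\Pi(\om)\subset X_\Pi^{ss}(\om)$.

Let $\bd=(\dim V_i,\dim A_\al)$. We regard $\deg_\om$ as a linear form on the lattice containing $\bd$.
A \emph{proper type} is an integer vector $0\le\tau\le\bd$ whose vertex part $(\tau_i)_{i\in I}$ is different
from those of $0$ and $\bd$. The weight $\om$ is called \emph{regular} if $\deg_\om\tau\ne0$ for all proper types.

We say that a $PG$-variety is \emph{freely paved} if it has a finite filtration by closed invariant subsets
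whose differences are equivariantly isomorphic to varieties $PG\times C$, where $C$ is a mixed cell with the
trivial action. Our goal is the following theorem.

\begin{thm}\label{main}
For every pattern $\Pi$ and every regular weight $\om$ the variety $X_\Pi(\om)$ is freely paved.
\end{thm}

A tube of rank zero equals $N\oplus N'$. We always delete such tubes, moving their weights to $N$ and $N'$.
For a tube $\Gamma$ we set
\begin{equation}\label{delta}
\delta_\Gamma(W)=\dim(D\cap W)+\dim(N'\cap W)-\dim(\Gamma\cap W).
\end{equation}
This is the corank of the projection $\Gamma\cap W\to D\cap W$. Thus $\delta_\Gamma(W)\ge0$, with equality if and
only if the tube sends the image of $D\cap W$ into the image of $D'\cap W$. We define $\delta'_\Gamma$ in the
same way, with the two ends interchanged.

\subsection{Elementary patterns.}
Two flags form a \emph{crossing} if they agree except for one member, say
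$A^-\subset A\subset A^+$ in the first and $A^-\subset B\subset A^+$ in the second, where $A\cap B=A^-$ and
$A+B=A^+$. A pattern is \emph{elementary} if any two consecutive flags either form a crossing, or one of them
refines the other.

Let $(\Phi,\Phi')$ be in a given position. Choose a splitting $V_i=\bigoplus V_{ab}$ with
$\Phi^a=\bigoplus_{a'\le a}V_{a'b}$ and $\Phi'^b=\bigoplus_{b'\le b}V_{ab'}$. Consider a total order $\prec$ on
$\{(a,b):V_{ab}\ne0\}$ extending the componentwise order. The partial sums of the $V_{ab}$ in this order form a
flag $\Psi_\prec$. Its members are sums of spaces $\Phi^a\cap\Phi'^b$, so it depends only on $(\Phi,\Phi')$.
The two lexicographic orders give refinements of $\Phi$ and of $\Phi'$.

\begin{lem}\label{subdiv}
Any such order occurs in a sequence $\prec_0,\dots,\prec_l$ of such orders, going from the first lexicographic
order to the second by swaps of adjacent elements, in which no pair is swapped twice. The map
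\[
(\Phi,\Phi')\mapsto(\Phi,\Psi_{\prec_0},\dots,\Psi_{\prec_l},\Phi')
\]
is an isomorphism onto the variety of all sequences of flags with the same consecutive positions.
\end{lem}
\begin{proof}
Join the given order to each of the two lexicographic orders by a shortest sequence of swaps. Comparable pairs
are never swapped. An incomparable pair is ordered oppositely by the two lexicographic orders, so it is swapped
exactly once.

It remains to prove surjectivity. Let $(\Phi,\Psi_0,\dots,\Psi_l,\Phi')$ have the same consecutive positions.
We construct by induction a splitting adapted to all the $\Psi_k$. Suppose that one is given for
$\Psi_0,\dots,\Psi_k$ and that the next step swaps $p\prec_kq$. The new member of $\Psi_{k+1}$ is the sum of the
preceding member and of the graph of a map $V_q\to V_p$. Replace $V_q$ by this graph. Since $p$ precedes $q$ in
$\prec_0,\dots,\prec_k$, the earlier flags do not change. In the end $(\Phi,\Phi')$ is in the given position and
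$\Psi_k=\Psi_{\prec_k}$.
\end{proof}

Hence every pattern can be \emph{subdivided} to an elementary one without changing $X_\Pi$. Giving weight zero
to the new flags preserves regularity.

A configuration with elementary pattern comes with a list of isomorphisms $\vp:E\to E'$, which we call
\emph{links}. Each crossing gives one link and each tube gives two:
\[
A/A^-\to A^+/B,\qquad \Gamma/(N\oplus N')\to D/N,\qquad \Gamma/(N\oplus N')\to D'/N'.
\]
For $W\subset V$ we let $E(W)\subset E$ be the image of the intersection of $W$ with the numerator, and similarly
for $E'$. We call $W$ \emph{invariant} if $\vp E(W)=E'(W)$ for all links.

\section{Crossing a wall}\label{Wall}
In this section we fix an elementary pattern $\Pi$, a positive weight $\sigma$ and a regular weight $\om$.
We write $X=X_\Pi$ and make two assumptions:
\begin{itemize}
\item[(W1)] if $\tau$ is a proper type with $\deg_\sigma\tau\ne0$, then $\deg_\om\tau$ has the same sign;
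\item[(W2)] no point of $X^{ss}(\sigma)$ has a proper invariant subspace $W$ with $\deg_\sigma W=0$.
\end{itemize}
By (W1) we have $X(\om)\subset X^{ss}(\sigma)$. We describe the complement.

\subsection{Degenerate configurations.}
Let $\overline X$ be the projective scheme obtained by dropping the invertibility of the links.
Thus in a crossing $A$ and $B$ are arbitrary subspaces of the prescribed dimensions between $A^-$ and $A^+$,
and $\Gamma$ is an arbitrary subspace of the prescribed dimension between $N\oplus N'$ and $D\oplus D'$.
The links are maps of vector bundles on $\overline X$. Let $\cX$ be the scheme of triples $(x,y,\ve)$, where
$x\in\overline X$, $\ve\in\bC$, and $y$ assigns to each link $\vp:E\to E'$ a map $y:E'\to E$ with
\begin{equation}\label{eq}
\vp y=\ve\cdot\mathrm{Id},\qquad y\vp=\ve\cdot\mathrm{Id}.
\end{equation}
The fiber $\ve=1$ is $X$.

A point of $\overline X$ is a representation of the quiver with vertices $i$ and $\al$, the arrows being the maps
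from $A_\al$ to $V_i$ and $V_j$. Let $\cA$ be the abelian category of $\sigma$-semistable representations of
degree zero of this quiver, in the sense of \cite{Ki} (subrepresentations have non-positive degree).
Kernels and cokernels in $\cA$ are computed at each vertex separately. Since $\sigma$ is positive, the subobjects
in $\cA$ of a semistable $x\in\overline X$ are exactly the collections $(W,A_\al\cap W)$ with
$\deg_\sigma W=0$. It follows that $E$ and $E'$ are exact functors on the subquotients of $x$, and that
$\deg_\om$ is additive on $\cA$.

Let $V=\bigoplus_{k\in\bZ}V(k)$ be a grading compatible with the $I$-grading, and put
$F_k=\bigoplus_{l\le k}V(l)$. Let $\gamma(t)\in G$ act on $V(k)$ by $t^{-k}$. We denote by $G_0$ the centralizer
of $\gamma$ and by $P=G_0U$ the stabilizer of the filtration $F$, with unipotent radical $U$.
We let $\bC^*$ act on $\cX$ by
\[
t\cdot(x,y,\ve)=\gamma(t)(x,ty,t\ve).
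\]
At a fixed point $\ve=0$, the configuration is a direct sum $x=\bigoplus x(k)$, and $y$ raises the degree by one.

\begin{dfn}
A fixed point $(x,y,0)$ is \emph{good} if the following conditions hold:
\begin{itemize}
\item[(G1)] $\rk\vp+\rk y=\dim E$ for each link;
\item[(G2)] $x$ is $\sigma$-semistable;
\item[(G3)] $\deg_\om W<0$ for each proper $\bZ$-graded $W$ such that $\deg_\sigma W=0$ and
$yE'(W)\subset E(W)$ for all links.
\end{itemize}
\end{dfn}

It suffices to check (G2) on $\bZ$-graded subspaces, since the degree does not decrease on passing from $W$ to
$\lim_{t\to0}\gamma(t)W$.

\subsection{The optimal filtration.}
Let $x\in X^{ss}(\sigma)$. An increasing filtration $(F_k)_{k\in\bZ}$ of $V$, going from $0$ to $V$, is called
\emph{admissible} if
\[
\deg_\sigma F_k=0,\qquad \vp^{-1}E'(F_k)\subset E(F_{k+1})
\]
for all $k$ and all links. We set $\Theta(F)=\sum_k\deg_\om F_k$. The following lemma is modeled on \cite{Si}.

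\begin{lem}\label{opt}
For $x\in X^{ss}(\sigma)$ the function $\Theta$ attains its maximum on admissible filtrations at a filtration
which is unique up to a shift of indices. We call it optimal. Given a grading and a point $x\in X$, the limit
$\lim_{t\to0}t\cdot x$ exists and is good if and only if $x\in X^{ss}(\sigma)$ and the filtration $F$ defined by
the grading is optimal.
\end{lem}
\begin{proof}
The trivial filtration is admissible. If $F$ is admissible and $F_k=F_{k+1}$, then $F_k$ is invariant, hence
equal to $0$ or $V$ by (W2). So the length of $F$ is bounded and $\Theta$ takes finitely many values.

The limit of $\gamma(t)x$ in $\overline X$ is $\gr_Fx$. The limit in $\cX$ exists if and only if each $\vp^{-1}$
raises the induced filtrations by at most one, and then $y$ is the induced map of degree one. In this case (G1)
holds: along the orbit we have $\vp(t)y(t)=t$, so the elementary divisors of $\vp(t)$ at $t=0$ are $1$ and $t$.
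Condition (G2) holds if and only if $x$ is semistable and all $F_k$ have degree zero. Thus it remains to prove
that a maximizing filtration satisfies (G3), and that an admissible filtration satisfying (G3) is the unique
maximizing one.

Suppose that $W=\bigoplus W(k)$ violates (G3). Then $\deg_\om W>0$ by regularity. Let $F'_k$ be the preimage of
$W(k+1)$ in $F_{k+1}$. By exactness of $E$ and $E'$ the filtration $F'$ is admissible, and
$\Theta(F')=\Theta(F)+\deg_\om W>\Theta(F)$.

Now let $F$ satisfy (G3) and let $F'$ be admissible. For $n\in\bZ$ let $W_n(k)$ be the image of
$F'_{k+n}\cap F_k$ in $\gr^F_kx$. By exactness, the subspace $W_n=\bigoplus_kW_n(k)$ is a subobject preserved by
$y$. Put $c_{kl}=\deg_\om\gr^F_k\gr^{F'}_lx$. Since $\sum c_{kl}=0$, we have
\[
\Theta(F')-\Theta(F)=\sum_{k,l}(k-l)c_{kl}=\sum_n\sum_{l\le k+n}c_{kl}=\sum_n\deg_\om W_n\le0.
\]
Equality means that each $W_n$ is $0$ or $V$, i.e. that $F'$ is a shift of $F$.
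\end{proof}

\subsection{Good points.}
\begin{lem}\label{smooth}
Let $z=(x,y,0)$ be a good point.
\begin{enumerate}
\item A $\bZ$-homogeneous endomorphism of $x$ commuting with $y$ is zero or invertible.
\item The morphism $\ve:\cX\to\bC$ is smooth at $z$.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel and the image of such an endomorphism are graded subobjects preserved by $y$. The sum of their
$\om$-degrees is zero, so (1) follows from (G3).

To prove (2), consider first the equations \eqref{eq} for a pair of square matrices, near a solution with
$\ve=0$ satisfying (G1). In suitable bases the upper left block $a$ of $\vp$ and the complementary lower right
block of $y$ are invertible. Row and column operations depending regularly on $\vp$ bring it to the form
$\mathrm{diag}(a,s)$, where $s$ is the Schur complement. The equations then say that
$y=\mathrm{diag}(\ve a^{-1},b)$ and $s=\ve b^{-1}$, with $b$ invertible. So the scheme of solutions is smooth
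over the $\ve$-line.

In a crossing, fix the second flag and choose a basis of $A/A^-$. The matrix of $\vp$ is a linear projection of
the coordinates of this basis, and so it is a smooth function of them. The same is true for the pair of
matrices of the two links of a tube, if we fix the two layers and choose a basis of $\Gamma/(N\oplus N')$.
Hence adding one flag at the end of a sequence, or adding one tube, together with the corresponding maps $y$,
is a smooth morphism near $z$.

It remains to close the cyclic sequence at each vertex $i$, which we do before adding the tubes. Consider the
scheme of open sequences $(\Phi_0,\dots,\Phi_m)$ with their maps $y$. We have to show that the condition
$\Phi_m=\Phi_0$ is transversal in the fiber of $\ve$. The stabilizer of $\Phi_k$, with Lie algebra
$\mathfrak p_k$, acts on the part of the sequence following $\Phi_k$. So it suffices to prove that
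$\sum_k\mathfrak p_k=\mathfrak{gl}(V_i)$. Otherwise there is a non-zero homogeneous $f\in\mathfrak{gl}(V_i)$
orthogonal to all $\mathfrak p_k$ for the trace form, i.e. $f\Phi_k^a\subset\Phi_k^{a-1}$ for all $k$ and $a$.
Extend $f$ by zero to the other vertices. It maps each $\Gamma$ into $N\oplus N'\subset\Gamma$, so it is an
endomorphism of $x$. It induces zero on all the spaces $E$ and $E'$, so it commutes with $y$. Since $f$ is
nilpotent, this contradicts (1).
\end{proof}

We fix the dimension vectors of all the $x(k)$ and denote by $Z$ the corresponding open and closed part of the
set of good points.

\begin{lem}\label{new}
If $Z\ne\emptyset$, then there are a pattern $\Pi'$, whose vertex spaces are the non-zero $V_i(k)$, and a regular
weight $\om'$ such that $Z\simeq X_{\Pi'}(\om')$ as $G_0$-varieties.
\end{lem}
\begin{proof}
For $\ve=0$, equations \eqref{eq} and condition (G1) say that $y$ is a collection of isomorphisms
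\begin{equation}\label{iso}
\coker\vp(k)\to\ker\vp(k+1).
\end{equation}
In particular, the ranks of all $\vp(k)$ are determined by the dimension vectors. So consecutive flags induced
in $V_i(k)$ are in constant positions. We add some flags to these sequences, omitting $k$ from the notation.

Between the two flags coming from a crossing we insert the refinement of the first one by
\[
A^-\subset A\cap B\subset A\subset A+B\subset A^+.
\]
Its position relative to the second flag forces the new members to be $A\cap B$ and $A+B$.
A flag $\Phi$ carrying the first end of a tube is replaced by three flags $\Phi,\Psi,\Phi$, where $\Psi$ is the
refinement of $\Phi$ by
\[
N\subset\Gamma\cap(V_i\oplus0)\subset\mathrm{pr}_1\Gamma\subset D,
\]
and similarly for the second end. Then $\Gamma(k)$ is a tube between the two middle layers. All kernels and
cokernels in \eqref{iso} are now quotients of layers, so the isomorphisms \eqref{iso} are tubes as well.
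We denote them by $\Lambda$. This defines $\Pi'$, and identifies $X_{\Pi'}$ with the variety of fixed points
which have the given dimension vectors and satisfy (G1).

A graded subspace $W$ is preserved by $y$ if and only if $\delta_\Lambda(W)=0$ for all $\Lambda$. Put
\[
\deg_{\om'}W=M_1\deg_\sigma W-M_2\sum_\Lambda\delta_\Lambda(W)+\deg_\om W,\qquad M_1\gg M_2\gg1.
\]
The negative coefficients in $-\delta_\Lambda$ can be attached to graded parts of old marked subspaces
($A^\pm$, or members of the old layers). Since $\sigma$ is positive, $\om'$ is a weight.
Stability for $\om'$ is equivalent to (G2) and (G3). Finally, summing a proper type of $\Pi'$ over $k$ gives
a proper type of $\Pi$, on which $\deg_\om$ does not vanish. So $\om'$ is regular for general $M_1$, $M_2$.
\end{proof}

\subsection{The strata.}
\begin{prop}\label{wall}
The closed subset $X^{ss}(\sigma)\setminus X(\om)$ of $X^{ss}(\sigma)$ is freely paved, provided that the
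varieties $X_{\Pi'}(\om')$ attached to the non-trivial optimal filtrations are freely paved.
\end{prop}
\begin{proof}
Let $\tau$ denote the sequence of dimension vectors of an admissible filtration. Up to shift there are finitely
many possibilities, and $\Theta(F)=\Theta(\tau)$ depends only on $\tau$. The set of pairs $(F,x)$ with $F$
admissible of type $\tau$ is closed in $G/P\times X^{ss}(\sigma)$. Indeed, the inequalities
$\dim(A_\al\cap F_k)\ge\tau_{k,\al}$ are closed conditions, and by semistability they must be equalities; the
conditions on the links are then closed too. So the projection $X_\tau\subset X^{ss}(\sigma)$ of this set is
closed. By Lemma \ref{opt} the sets
\[
X_\tau^\circ=X_\tau\setminus\bigcup_{\Theta(\tau')>\Theta(\tau)}X_{\tau'}
\]
form a partition of $X^{ss}(\sigma)$. If we order them by decreasing $\Theta$, then the initial unions are closed.
By (W1) and (G3), the trivial filtration is optimal exactly on $X(\om)$.

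Fix a non-trivial $\tau$, a grading of the corresponding dimensions and the variety $Z$. By Lemma \ref{smooth},
$Z$ is an open subset of the fixed locus in the smooth locus of $\ve$. Let $Y$ be its attracting set, and put
$Y_1=Y\cap\{\ve=1\}$. Both are $P$-invariant. By Lemma \ref{opt} and the preceding paragraph, the map
\begin{equation}\label{q}
G\times^PY_1\to X^\circ_\tau
\end{equation}
is bijective and proper. We claim that its differential is injective, so that it is an isomorphism.
Consider the map $G\times^PY\to\cX$. At a point $[1,z]$, $z\in Z$, the tangent space of the source is
$T_zY\oplus\mathrm{Lie}\,G/\mathrm{Lie}\,P$. The first summand has non-negative weights. The second has negative
weights and maps injectively to $T_z\cX$ by Lemma \ref{smooth}(1). The locus where the differential is injective
is open and invariant under $G$ and $\bC^*$, hence it is everything. This proves the claim.

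Now let $(G_0/\bC^*)\times C$ be a piece of a free paving of $Z$. The attracting set $Y_C$ of $C$ is
$U$-invariant. By Lemma \ref{smooth}(1), $\mathrm{Lie}\,U$ is a graded subbundle of the normal bundle of $C$ in
$Y_C$. The function $\ve$ is $U$-invariant of weight one, and by Lemma \ref{smooth}(2) it defines a nowhere
vanishing section of the conormal bundle. So Lemma \ref{attr} gives homogeneous coordinates
$u_1,\dots,u_p,\ve,v_1,\dots,v_n$ on $Y_C$ over $C$, where the $du_j$ restrict to a basis of
$(\mathrm{Lie}\,U)^*$. Let $\Sigma=\{u_1=\dots=u_p=0\}$. The action map $U\times\Sigma\to Y_C$ is
$\bC^*$-equivariant and induces an isomorphism of the normal bundles of $C$. By the argument of Lemma
\ref{attr} it is an isomorphism. Setting $\ve=1$, we see that the part of $Y_1$ over $(G_0/\bC^*)\times C$ is
$(P/\bC^*)\times C\times\bC^n$. By \eqref{q}, the corresponding part of $X_\tau^\circ$ is
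$PG\times C\times\bC^n$.
\end{proof}

\section{Simplifying a pattern}\label{Ind}
In this section we prove Theorem \ref{main}. We use induction on the lexicographically ordered triple
\[
\bigl(\nu(\Pi),\ \text{number of tubes},\ \text{number of flags}\bigr),\qquad \nu(\Pi)=\sum_i(\dim V_i-1).
\]
For $J\subset I$ we put $V_J=\bigoplus_{i\in J}V_i$. The degree of $V_J$ does not depend on the configuration.

\subsection{Moving the weight.}
\begin{prop}\label{flow}
Let $\Pi$ be elementary and assume Theorem \ref{main} for smaller values of $\nu$. Let $\om_0$ and $\om_1$ be
regular weights such that
\begin{enumerate}
\item $\deg_{\om_1}W\ge\deg_{\om_0}W$ for all $x\in X_\Pi$ and all $W$, with equality for invariant $W$;
\item $\deg_{\om_1}V_J<0$ for all proper $V_J$.
\end{enumerate}
If $X_\Pi(\om_1)$ is freely paved, then so is $X_\Pi(\om_0)$.
\end{prop}
\begin{proof}
Adding the same small positive weight to $\om_0$ and $\om_1$, we may assume that both are positive.
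The weights $\om_s=(1-s)\om_0+s\om_1$ are regular except for finitely many $s\in(0,1)$, and between these
values the stable locus is constant. Let $\sigma=\om_s$ be one of the exceptions, and let $\om_-$ and $\om_+$ be
weights on the segment just before and just after it.

We have $X_\Pi(\om_-)\subset X_\Pi^{ss}(\sigma)$ by continuity, and the opposite inclusion holds by (1) and the
regularity of $\om_-$. The pair $(\sigma,\om_+)$ satisfies (W1). It satisfies (W2), because
$\deg_\sigma W=\deg_{\om_0}W\ne0$ for proper invariant $W$. By (1) and (2) all proper $V_J$ have negative
$\sigma$-degree, so they do not occur in admissible filtrations. Hence a non-trivial admissible filtration
splits some $V_i$ into several non-zero pieces, and $\nu(\Pi')<\nu(\Pi)$ in Lemma \ref{new}.
By Proposition \ref{wall}, $X_\Pi(\om_-)\setminus X_\Pi(\om_+)$ is freely paved.
\end{proof}

We may assume that $X_\Pi(\om)\ne\emptyset$, so all proper $V_J$ have negative degree. Since $\om$ is regular,
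the vector $\bd$ is primitive. After a small perturbation we may therefore assume that $\om$ is positive and that
the only integer vectors of degree zero are those in $\bZ\bd$. This has the following consequence.

\begin{rem}\label{reg}
Let $\om'$ be a weight for a pattern whose vertex spaces are some of the $V_i$. Suppose that
$\deg_{\om'}=\deg_\om\circ\,\ell$, where $\ell$ is an integral linear map preserving the coordinates at these
vertices. Then $\om'$ is regular, because $\ell$ cannot send a proper type to $\bZ\bd$.
\end{rem}

We consider the graph on $I$ whose edges are the tubes, and distinguish three cases.

\subsection{Cutting a tube.}
Suppose that some tube $\Gamma$ lies on a cycle of this graph, possibly a loop. Let it go from $i$ to $j$ and have
rank $\rho$ and weight $w$. For $0<f<w$ we define
\[
\deg_{\om_f}=\deg_\om+f\delta_\Gamma+(w-f)\delta'_\Gamma.
\]
By \eqref{delta}, this is a weight in which $\Gamma$ has coefficient zero. After subdividing the pattern,
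condition (1) of Proposition \ref{flow} holds for the pair $\om,\om_f$. The weight given by $f=0$ is regular by
Remark \ref{reg}, so $\om_f$ is regular for all but finitely many $f$.

We show that condition (2) holds on a non-empty open interval of values of $f$. Put $h(J)=\deg_\om V_J$.
The number $\delta_\Gamma(V_J)$ equals $\rho$ if $i\in J$, $j\notin J$, and vanishes otherwise. So we need
\[
f\rho<-h(J),\qquad (w-f)\rho<-h(J')
\]
for all $J$, $J'$ with $i\in J\setminus J'$ and $j\in J'\setminus J$. For $i=j$ there is no condition.
The right hand sides are positive, so it suffices to check that $w\rho<-h(J)-h(J')$. We have
\[
-h(J)-h(J')=-h(J\cap J')-h(J\cup J')+\sum w_{\Gamma'}\rk\Gamma',
\]
where the sum runs over the tubes between $J\setminus J'$ and $J'\setminus J$. This is at least $w\rho$.
Equality would force $J'=I\setminus J$, with $\Gamma$ the only tube between $J$ and $J'$. This is impossible,
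since $\Gamma$ lies on a cycle.

Thus it is enough to pave $X_\Pi(\om_f)$. Forgetting $\Gamma$ maps this variety onto the stable locus of a pattern
with fewer tubes, which is freely paved. The fiber is the set of isomorphisms $D/N\to D'/N'$. Vector bundles on
a mixed cell $C$ are trivial, so the preimage of $PG\times C$ is $PG\times C\times GL_\rho$. The Bruhat
decomposition is a mixed paving of $GL_\rho$, which completes this case.

\subsection{Merging two flags.}
From now on the graph is a forest. If it has an edge, let $i$ be a vertex carrying exactly one end of a tube.
Otherwise let $i$ be any vertex. Suppose that $m_i\ge3$. Then there are two consecutive flags $\Phi$, $\Phi'$ in
$V_i$ carrying no tube. Their contributions to $\deg_\om W$ have the form
\[
\sum_a\la_a\dim\gr^\Phi_aW_i,\qquad\sum_b\mu_b\dim\gr^{\Phi'}_bW_i,
\]
with strictly decreasing positive sequences $(\la_a)$ and $(\mu_b)$. Order the pairs $(a,b)$ with $V_{ab}\ne0$ by
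decreasing $\la_a+\mu_b$, and let $\Psi$ be the corresponding flag. By Lemma \ref{subdiv} we can subdivide the
pattern so that $\Psi$ occurs between $\Phi$ and $\Phi'$. We define $\om_1$ by replacing the two contributions
above by
\begin{equation}\label{sum}
\sum_{(a,b)}(\la_a+\mu_b)\dim\gr^\Psi_{(a,b)}W_i.
\end{equation}
The members of $\Psi$ get non-negative coefficients and the degree of $V$ does not change. So $\om_1$ is a weight,
and it is regular by Remark \ref{reg}.

We check the conditions of Proposition \ref{flow}. Let $\Psi^{\ge c}$ be the sum of the $V_{ab}$ with
$\la_a+\mu_b\ge c$. Then \eqref{sum} equals $\int_0^\infty\dim(W_i\cap\Psi^{\ge c})\,dc$. Choose a basis of $W_i$
adapted to the flags induced by $\Phi$ and $\Phi'$. A basis vector of bidegree $(a,b)$ lies in
$\Phi^a\cap\Phi'^b\subset\Psi^{\ge\la_a+\mu_b}$. Hence $\deg_{\om_1}W\ge\deg_\om W$. If $W$ is invariant, then
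$\dim\gr_{(a,b)}W_i$ is the same for the two flags of each crossing. So it is the same for $\Psi$ and for the
refinements of $\Phi$ and $\Phi'$, and we get equality. This proves (1). The subspaces $V_J$ are invariant, which
gives (2).

It remains to pave the stable locus for $\om_1$. We undo the subdivision everywhere except between $\Phi$ and
$\Phi'$. All flags from $\Phi$ to $\Phi'$, other than $\Psi$, have weight zero and carry no tube. We forget them
one at a time. At each step we stratify by the position of the two neighbors of the forgotten flag, ordering the
positions by dimension. Each stratum maps to the stable locus of a pattern with one flag less.
Over a piece $PG\times C$ of a free paving of the latter, the pair of neighbors can be made constant along $C$,
since principal bundles for its stabilizer are trivial. So the preimage is the product of $PG\times C$ with a
variety as in Lemma \ref{Deo}, and is freely paved. In the end we arrive at patterns with the same vertices and
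tubes as $\Pi$ and with one flag less, to which the induction applies.

\subsection{Removing a vertex.}
Finally, suppose that $m_i\le2$. Then the flags in $V_i$ have a common splitting. A stable configuration is not a
direct sum of two non-zero ones, since the degrees of the summands add up to zero. If there are no tubes, this
forces $\dim V=1$, and $X_\Pi$ is a point.

Otherwise let $\Gamma$ be the tube at $i$, of weight $w$, joining $N\subset D$ in $V_i$ to a layer $N'\subset D'$
of a flag $\Phi'$ in $V_j$. The pieces of the splitting which do not belong to the layer $N\subset D$ form a direct
summand. Hence $N=0$, $D=V_i$, and $\Gamma$ identifies $V_i$ with $D'/N'$. Apart from a trivial flag, $V_i$ carries
at most one flag $\Psi$, subject to no condition. Omitting repetitions in $\Psi$, we write the contribution of the
vertex $i$ and of its flags to the degree as
\[
g(W_i)=\sum_{a=1}^p\la_a\dim\gr^\Psi_aW_i,\qquad\la_1\ge\dots\ge\la_p.
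\]
Put $V'=V_{I\setminus\{i\}}$. Stability, tested on $\Psi^1$ and on $\Psi^{p-1}\oplus V'$, gives
$-w<\la_p\le\la_1<0$.

For $W'\subset V'$ let $K(W')\subset V_i$ be the image of $D'\cap W'$. The part of $\deg_\om(W_i\oplus W')$
depending on $W_i$ is $g(W_i)+w\dim(W_i\cap K(W'))$. Enlarging $W_i$ by one dimension changes $g$ by one of the
$\la_a$. Therefore this expression has a unique maximum, at $W_i=K(W')$. It follows that the configuration is stable
if and only if
\[
\deg_{\om'}W':=\deg_\om(K(W')\oplus W')<0
\]
for all proper $W'\subset V'$.

Let $\Pi'$ be the pattern on $V'$ obtained by deleting $i$ and $\Gamma$ and replacing $\Phi'$ by
$\Phi',\Psi',\Phi'$, where $\Psi'$ is the refinement of $\Phi'$ by the flag $\Psi$ in $D'/N'$.
The function $\deg_{\om'}$ is the degree for a weight of $\Pi'$: the members of $\Psi'$ from $N'$ to $D'$ get the
coefficients
\[
-\la_1,\quad\la_1-\la_2,\quad\dots,\quad\la_{p-1}-\la_p,\quad\la_p+w.
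\]
This weight is regular by Remark \ref{reg}. We have $\nu(\Pi')\le\nu(\Pi)$ and $\Pi'$ has fewer tubes, so
$X_{\Pi'}(\om')$ is freely paved. Now $X_\Pi(\om)\to X_{\Pi'}(\om')$ is the principal $GL(V_i)$-bundle of
isomorphisms $V_i\to D'/N'$. A section over a mixed cell $C$ of the paving identifies the preimage of the
corresponding piece with $PG\times C$. This finishes the proof of Theorem \ref{main}.

\section{The moduli spaces}\label{Mod}
In this section we apply Theorem \ref{main}. We note that if $X\to M$ is a geometric quotient by $PG$ in the
sense of geometric invariant theory, then a free paving of $X$ descends to a mixed paving of $M$.

\subsection{Representations of quivers.}
\begin{proof}[Proof of Theorem \ref{I1}]
By \cite{Ki}, $M^\theta_d(Q)$ is the geometric quotient of the variety of representations $(x_a)$ on $V$ whose
proper subrepresentations $W$ satisfy $\theta(W)<0$. The strata defined by the ranks of the $x_a$, ordered by
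the sum of the ranks, have closed initial unions. So it suffices to treat one stratum.

The graph $\Gamma_a$ of $x_a:V_i\to V_j$ is a tube from the layer $\ker x_a\subset V_i$ to the layer
$0\subset\mathrm{Im}\,x_a$. At each vertex we arrange the flags given by these kernels and images in a cyclic
sequence, separating them by trivial flags. The conditions on consecutive positions are then empty, and we get a
pattern $\Pi$ such that $X_\Pi$ is the variety of representations with the given ranks. Put
\[
\deg_\om W=\theta(W)+M\sum_{a:i\to j}\bigl(\dim(\Gamma_a\cap W)-\dim W_i\bigr).
\]
The sum is non-positive and vanishes exactly on subrepresentations. So for large $M$ the $\om$-stable points are
the $\theta$-stable representations. Since $\theta$ is coprime, $\om$ is regular for large $M$, and Theorem
\ref{main} applies.
\end{proof}

\subsection{Sheaves on toric surfaces.}
Let $T$ be the torus of $S$, and let $D_k$, $k\in\bZ/m$, be the invariant divisors in their cyclic order.
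Under the assumptions of Theorem \ref{I2}, slope semistability implies slope stability, so $M=M_H(r,c_1,c_2)$ is
projective. It is smooth because $K_S\cdot H<0$.

We recall the description of $M^T$ (see \cite{Kl} and \cite[Sections 3 and 4]{Ko}). Let $V=\bC^r$.
An equivariant torsion-free sheaf of rank $r$ is given by increasing filtrations $(\Phi_k(a))_{a\in\bZ}$ of $V$,
going from $0$ to $V$, together with a bigraded submodule of finite colength in each of the free
$\bC[z_1,z_2]$-modules
\[
R_k=\bigoplus_{a,b}\Phi_k(a)\cap\Phi_{k+1}(b).
\]
The sheaf is slope stable if and only if
\begin{equation}\label{slope}
\sum_k(H\cdot D_k)\sum_a\Bigl(\dim(\Phi_k(a)\cap W)-\frac{\dim W}r\dim\Phi_k(a)\Bigr)<0
\end{equation}
for all proper $W\subset V$. Fixing the dimensions of all the $\Phi_k(a)$ and the Hilbert functions of the
submodules, we get a variety $\mathcal N$ of stable data. By \cite{Ko}, $M^T$ is isomorphic to a finite disjoint
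union of geometric quotients $\mathcal N/PGL_r$.

\begin{lem}\label{quot}
The variety of bigraded submodules of finite colength with a given Hilbert function in a free bigraded
$\bC[z_1,z_2]$-module of rank $r$ is paved by affine spaces.
\end{lem}
\begin{proof}
Let $n$ be the colength. The punctual Quot scheme of length $n$ quotients of $\cO^r$ is the central fiber in the
smooth moduli space of framed torsion-free sheaves on $\bP^2$. The torus $\widetilde T=T\times(\bC^*)^r$ acts on
this moduli space with finitely many fixed points, and for a suitable generic one-parameter subgroup the central
fiber is the union of their attracting sets (see \cite[Section 3]{NY}). These sets pave the central fiber.
Taking $\widetilde T$-homogeneous functions in Lemma \ref{attr}, we see that each of them is isomorphic to a
representation of $\widetilde T$. The bidegrees of the generators define an embedding $T\subset\widetilde T$, and
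our variety is open and closed in the fixed locus of this subtorus. This fixed locus meets each cell in a linear
subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I2}]
We stratify $\mathcal N$ by the positions of the pairs $(\Phi_k,\Phi_{k+1})$. Each stratum maps to $X_\Pi(\om)$,
where $\Pi$ has one vertex, $m$ flags and no tubes, and $\deg_\om$ is the left hand side of \eqref{slope}.
We have $c_1=-\sum_{k,a}a\,(\dim\gr^{\Phi_k}_aV)D_k$. Hence for any integer vector $\tau$ with vertex coordinate $e$,
\[
\deg_\om\tau\equiv-\frac{e\,(c_1\cdot H)}r\pmod\bZ.
\]
This is non-zero for $0<e<r$, so $\om$ is regular and $X_\Pi(\om)$ is freely paved.

Along a mixed cell $C$ each pair $(\Phi_k,\Phi_{k+1})$ can be made constant, separately for each $k$. This
trivializes the family of modules $R_k$. So the preimage of $PGL_r\times C$ in the stratum is its product with $m$
varieties as in Lemma \ref{quot}. Thus $\mathcal N$ is freely paved and $M^T$ has a mixed paving.

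Now choose a one-parameter subgroup of $T$ with fixed locus $M^T$. By Lemma \ref{attr}, the attracting sets of the
mixed cells of $M^T$ are mixed cells, and they pave $M$.
\end{proof}

\begin{cor}
Let $Y$ be one of the varieties in Theorems \ref{I1} and \ref{I2}. Then every irreducible component of $Y$ is
rational, and the class of $Y$ in the Grothendieck ring of varieties is a polynomial in $[\bC^*]$ with
non-negative coefficients. The Euler characteristic of $Y$ is the number of cells without torus factor.
\end{cor}
\begin{proof}
Each irreducible component contains a dense mixed cell. The class of $\bC^a\times(\bC^*)^b$ is
$([\bC^*]+1)^a[\bC^*]^b$.
\end{proof}

\section{Appendix A: two Schubert conditions.}
We prove Lemma \ref{Deo}, following the gallery argument of \cite{D} and \cite{C}. Refine $\Phi$ and $\Phi'$ to
complete flags $\widetilde\Phi$ and $\widetilde\Phi'$. The variety in question is a union of intersections of a
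Schubert cell for $\widetilde\Phi$ with a Schubert cell for $\widetilde\Phi'$. Ordering them by the sum of the
dimensions of the two cells, we get closed initial unions. The first cell is the isomorphic image of a Schubert
cell in the complete flag variety, and the preimage of the second one is a union of Schubert cells. So we may
assume that all flags are complete.

Choose a reduced word for the first cell. This cell is isomorphic to the variety of sequences
$\widetilde\Phi=\Psi_0,\Psi_1,\dots,\Psi_l$, where $\Psi_k$ differs from $\Psi_{k-1}$ exactly in the member
prescribed by the $k$-th letter. We stratify successively by the positions of $\Psi_1,\dots,\Psi_l$ relative to
$\widetilde\Phi'$. Suppose that $(\Psi_0,\dots,\Psi_{k-1})$ ranges over a stratum which is a mixed cell $C$.
Then $\Psi_k$ ranges over the projectivization of a rank two bundle on $C$, with the section $\Psi_{k-1}$ removed.
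The position relative to $\widetilde\Phi'$ takes two values on this $\bP^1$-bundle, and the smaller one is taken on
a section. This section either coincides with $\Psi_{k-1}$ or is disjoint from it. In the first case we get one
stratum $C\times\bC$. In the second case we get a closed stratum $C$ and an open stratum $C\times\bC^*$.
The lemma follows by induction on $k$.

\section{Appendix B: four points on a line.}
Consider four lines $\ell_1,\dots,\ell_4$ in $V=\bC^2$ with weights $4,5,6,8$. A configuration is stable if and
only if coinciding lines have total weight at most $11$. So $\ell_4$ differs from the other three lines, and these
do not all coincide. The moduli space is $\bP^1$. The locus $\ell_1=\ell_2$ is a point.

On the locus $\ell_1\ne\ell_2$ we merge the first two flags. They form a crossing with link
$\vp:\ell_1\to V/\ell_2$, and $\Psi$ is the flag given by $\ell_2$. Along the segment the weights of the four lines
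are $4-4s$, $5-4s$, $6$, $8$. The stable locus does not change until $s=7/8$, where the subspace $\ell_4$ gets degree
zero, and it is empty afterwards. The optimal filtration is $0\subset\ell_4\subset V$. The pattern $\Pi'$ has two
one-dimensional vertices joined by one tube, which is induced by $\vp^{-1}$. Its moduli space is a point, and
Proposition \ref{wall} produces the cell $\bC$.

If we impose the condition $\ell_2\ne\ell_3$ as well, then the quotient becomes $\bC^*$. So torus factors are
necessary in Theorem \ref{main} even for patterns without tubes.

\begin{thebibliography}{BB2}
\bibitem[BB1]{BB1} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups},
Ann. of Math. 98 (1973).
\bibitem[BB2]{BB2} A. Bia\l ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties
determined by actions of a torus}, Bull. Acad. Polon. Sci. 24 (1976).
\bibitem[BF]{BF} M. Boos, H. Franzen, \emph{Weight spaces and attracting sets for torus actions on quiver moduli},
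Bull. Lond. Math. Soc. 54 (2022).
\bibitem[C]{C} C. W. Curtis, \emph{A further refinement of the Bruhat decomposition},
Proc. Amer. Math. Soc. 102 (1988).
\bibitem[D]{D} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).
\bibitem[ER]{ER} J. Engel, M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).
\bibitem[ES]{ES} G. Ellingsrud, S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the
plane}, Invent. Math. 87 (1987).
\bibitem[Ki]{Ki} A. King, \emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. 45 (1994).
\bibitem[Kl]{Kl} A. Klyachko, \emph{Vector bundles and torsion free sheaves on the projective plane},
preprint, Max-Planck-Institut f\"ur Mathematik, 1991.
\bibitem[Ko]{Ko} M. Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric varieties},
Adv. Math. 227 (2011).
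\bibitem[KW]{KW} R. Kinser, T. Weist, \emph{Tree normal forms for quiver representations}, arXiv:1810.04977.
\bibitem[LL]{LL} J. L\'opez Pe\~na, O. Lorscheid, \emph{Torified varieties and their geometries over
$\mathbb F_1$}, Math. Z. 267 (2011).
\bibitem[M]{M} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.
\bibitem[NY]{NY} H. Nakajima, K. Yoshioka, \emph{Lectures on instanton counting},
CRM Proc. Lecture Notes 38 (2004).
\bibitem[R1]{R1} M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006).
\bibitem[R2]{R2} M. Reineke, \emph{Cohomology of noncommutative Hilbert schemes},
Algebr. Represent. Theory 8 (2005).
\bibitem[R3]{R3} M. Reineke, \emph{Moduli of representations of quivers}, in: Trends in representation theory of
algebras and related topics, Eur. Math. Soc., 2008.
\bibitem[Sc]{Sc} A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers},
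Indag. Math. 12 (2001).
\bibitem[Si]{Si} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection},
Contemp. Math. 522 (2010).
\bibitem[Sw]{Sw} R. G. Swan, \emph{Projective modules over Laurent polynomial rings},
Trans. Amer. Math. Soc. 237 (1978).
\bibitem[W]{W} T. Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory 17 (2013).
\end{thebibliography}

\end{document}
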